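\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\li}{\operatorname{Li}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\widetilde E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Kab}{K_2^{\mathrm{ab}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Cyclic reductions in arithmetic progressions]{A short proof of the lower bound for cyclic reductions of elliptic curves in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G05; Secondary 11G15, 11N13, 11N36}
\keywords{Cyclic reduction, primes in arithmetic progressions, class polynomials}

\begin{abstract}
We give a simpler proof of the unconditional lower bound of Akbal and G\"ulo\u glu for the number of primes in an arithmetic progression at which an elliptic curve over $\Q$ has cyclic reduction. A count of the prime factors of values of class polynomials allows the Bombieri--Vinogradov theorem to replace the theorem of Bombieri, Friedlander and Iwaniec.
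\end{abstract}

\maketitle

\section{Introduction}

\subsection{History of the Problem}
Let $E/\Q$ be an elliptic curve of conductor $N_E$, and let $K_n=\Q(E[n])$. For a prime $p\nmid N_E$, the reduction $\E$ of $E$ modulo $p$ satisfies
\[
\E(\F_p)\simeq \Z/d_p\Z\times\Z/e_p\Z,\qquad d_p\mid e_p,
\]
and the cyclicity problem asks how often $d_p=1$.

Serre \cite{Serre78} proved under GRH that these primes have a density, and in 1983 Murty \cite{Murty} removed the hypothesis for CM curves. In 1990, Gupta and Murty \cite{GM} showed unconditionally that $d_p=1$ for $\gg x/(\log x)^2$ primes $p\le x$ whenever $K_2\ne\Q$. In 2004, Cojocaru and Murty \cite{CoMu} obtained Serre's formula for non-CM curves, under GRH, with error $O(x^{5/6}(\log x)^{2/3})$.

In 2019, Akbal and G\"ulo\u glu \cite{AG} studied
\[
\pi_E(x;f,a)=\#\{p\le x: p\nmid 2N_E,\ p\equiv a \bmod f,\ d_p=1\}
\]
and extended the bound of Gupta and Murty to this function. Later, Wong \cite{Wong} found an unconditional asymptotic formula in the CM case, and Jones and Lee \cite{JL} found new progressions for which $\pi_E(x;f,a)$ is bounded.

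\subsection{The goal of this paper}
We reprove the main unconditional result of \cite{AG}, namely its Theorem 1, together with the companion Theorem 2.

The method of \cite{GM} and \cite{AG} has two steps. A sieve produces primes $p\le x$ for which $d_p=1$ or $d_p\ge x^\alpha$, and Hasse's inequality shows that the second alternative is rare. The second step needs $\alpha>1/4$, while the linear sieve with the Bombieri--Vinogradov theorem gives only $\alpha<1/4$. To close this gap, \cite{AG} uses Iwaniec's well-factorable remainder term \cite{IwNew} and Heath-Brown's version \cite[Lemma 2]{HB} of the theorem of Bombieri, Friedlander and Iwaniec \cite{BFI} on moduli up to $x^{4/7-\varepsilon}$. That theorem rests on the dispersion method and on spectral estimates for sums of Kloosterman sums.

We show instead that the second step works for every $\alpha>1/6$, so that none of this is needed. If $d_p$ is large, then $\E$ has an endomorphism of small discriminant. Hence $p$ divides the value at $j(E)$ of a class polynomial of small discriminant, and these values are too small to have many prime factors. The only input is classical complex multiplication. We also replace the three lemmas \cite[Lemmas 2--4]{AG} that select a residue class by one short argument with a Dirichlet character.

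The two-step plan is due to Gupta and Murty. Counting primes through the size of class polynomials is the method by which Elkies and Murty bounded the number of supersingular primes (see \cite{Elkies}), and Wang \cite{Wang} has recently used it for primes with a prescribed Frobenius field. The link between a large $d_p$ and a small discriminant was exploited by Schoof \cite{Schoof} to bound $e_p$ from below. Our contribution is to combine these ideas into Lemma \ref{L:tail}, which we have not found in the literature, and to apply it to cyclicity.

\subsection{Unconditional Results}
The letters $p$ and $q$ denote primes, and $\sigma_a$ is the automorphism $\zeta_f\mapsto\zeta_f^a$ of $\Q(\zeta_f)$. Let $\Kab$ be the largest subfield of $K_2$ that is abelian over $\Q$, and let $\ff_2$ be its conductor. Call a class $a \bmod f$ \emph{admissible} if $(a,f)=1$ and no odd prime divides $(a-1,f)$. Fix constants $A\ge0$ and $C\ge1$.

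\begin{theorem}\label{T:cubic}
Suppose that $[K_2:\Q]=3$ and that $a\bmod f$ is admissible. If $K_2\subseteq\Q(\zeta_f)$, suppose also that $\sigma_a$ is nontrivial on $K_2$. Then
\begin{equation}\label{main}
\pi_E(x;f,a)\gg_E\frac{x}{\varphi(f)(\log x)^2}
\end{equation}
whenever $x\ge x_0(E,A,C)$ and $f\le C(\log x)^A$. In particular, $\pi_E(x;f,a)\gg x/(\log x)^{2+A}$ in this range.
\end{theorem}

Below, $\chi_\Delta$ denotes the Kronecker symbol $\bigl(\frac{\Delta}{\cdot}\bigr)$.

\begin{theorem}\label{T:quad}
Suppose that $\Kab$ is a quadratic field of discriminant $\fd_2$ and that $a\bmod f$ is admissible. The conclusions of Theorem \ref{T:cubic} hold in each of the following cases:
\begin{enumerate}
\item $\ff_2\mid f$, and $\sigma_a$ is nontrivial on $\Kab$;
\item $\ff_2\nmid f$, and the following condition fails:
\begin{equation}\label{exception}
\ff_2=3(f,\ff_2)\quad\text{and}\quad \chi_{-\fd_2/3}(a)=-1.
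\end{equation}
\end{enumerate}
\end{theorem}

The hypotheses are exactly those of \cite{AG}, and CM curves are allowed. The constants do not depend on $a$ or $f$.

\subsection{A Conditional Result}
Lemma \ref{L:tail} has a further consequence, which is not used for Theorems \ref{T:cubic} and \ref{T:quad}. Put $\gamma_{a,f}(K_d)=1$ if $\sigma_a$ is trivial on $K_d\cap\Q(\zeta_f)$, and $\gamma_{a,f}(K_d)=0$ otherwise.

\begin{theorem}\label{T:GRH}
Let $E/\Q$ be a non-CM curve, let $(a,f)=1$, and assume GRH for the fields $K_d\Q(\zeta_f)$ with $d$ square-free. Then, for $\varepsilon>0$ and $x\ge\max(2,f)$,
\[
\pi_E(x;f,a)=\li(x)\sum_{d\ge1}\frac{\mu(d)\gamma_{a,f}(K_d)}{[K_d\Q(\zeta_f):\Q]}+O_{E,\varepsilon}(x^{3/4+\varepsilon}).
\]
\end{theorem}

For fixed $E$ and $f$, this lowers the exponent $5/6$ of \cite{CoMu} and \cite[Theorem 3]{AG}. Unlike the latter result, it is not explicit in $E$.

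\section{Proofs of Unconditional Results}

We use two standard facts about primes $p\nmid 2N_E$. They follow from the Weil pairing and the injectivity of reduction on torsion prime to $p$ (see \cite[III.6.4, III.8.1.1, VII.3.1, VII.4.1]{Sil}).
\begin{enumerate}
\item[\bf 1.] We have $d_p\mid p-1$ and $\E[d_p]\subseteq\E(\F_p)$.
\item[\bf 2.] We have $n\mid d_p$ if and only if $p$ splits completely in $K_n$.
\end{enumerate}

\subsection{The Linear Sieve}
We need the linear sieve only in its classical form, which goes back to Jurkat and Richert (see \cite[Theorem 1]{IwRosser}). Let $\cA$ be a finite set of integers, $\cP$ a set of primes, and $P(z)$ the product of the primes of $\cP$ below $z$. Suppose that, for $d\mid P(z)$, the set $\cA$ contains $g(d)X+r_d$ multiples of $d$. Here $X>0$, and $g$ is multiplicative with $0<g(q)<1$ on $\cP$ and
\begin{equation}\label{dimension}
\prod_{\substack{w\le q<w'\\ q\in\cP}}(1-g(q))^{-1}\le\frac{\log w'}{\log w}\Bigl(1+\frac K{\log w}\Bigr)\qquad(2\le w<w').
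\end{equation}
Then, for fixed $s\in(2,4]$, the number of elements of $\cA$ coprime to $P(z)$ is at least
\begin{equation}\label{sieve}
X\prod_{q\mid P(z)}(1-g(q))\Bigl(\frac{2e^\gamma\log(s-1)}s-o(1)\Bigr)-\sum_{\substack{d\le z^s\\ d\mid P(z)}}|r_d|
\end{equation}
as $z\to\infty$, where $\gamma$ is Euler's constant and the rate in $o(1)$ depends only on $K$ and $s$.

We also need the Bombieri--Vinogradov theorem \cite[Ch.~28]{Dav}, in the weak form
\begin{equation}\label{BV}
\sum_{m\le x^{0.49}}\max_{(b,m)=1}\Bigl|\pi(x;m,b)-\frac{\li(x)}{\varphi(m)}\Bigr|\ll_B\frac x{(\log x)^B}\qquad(B>0).
\end{equation}

\begin{lemma}\label{L:sieve}
Let $x\ge x_0(A,C)$, and let $c\bmod F$ be admissible with $F\le C(\log x)^A$. Then there are $\gg x/(\varphi(F)(\log x)^2)$ primes $p\le x$ such that $p\equiv c\bmod F$ and $p-1$ has no odd prime factor below $x^{1/5}$. The implied constant is absolute.
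\end{lemma}

\begin{proof}
Take $\cA=\{p-1:p\le x,\ p\equiv c\bmod F\}$, $\cP=\{q:q\nmid 2F\}$, and
\[
X=\li(x)/\varphi(F),\qquad g(d)=1/\varphi(d),\qquad z=x^{1/5},\qquad s=9/4.
\]
By Mertens' theorem, \eqref{dimension} holds with an absolute $K$, and the product in \eqref{sieve} is $\gg1/\log x$. For $d\mid P(z)$, the conditions $p\equiv c\bmod F$ and $d\mid p-1$ define one reduced class modulo $dF$. Since $z^sF=x^{0.45}F\le x^{0.49}$, the sum in \eqref{sieve} is $O_A(x/(\log x)^{A+3})$ by \eqref{BV}. Thus \eqref{sieve} is $\gg x/(\varphi(F)(\log x)^2)$. Finally, by admissibility, no odd prime factor of $F$ divides an element of $\cA$.
\end{proof}

\subsection{Primes with Large $d_p$}
Let $-D$ be the discriminant of an imaginary quadratic order. Its class polynomial is
\[
H_D(Z)=\prod_{(l,m,n)}\Bigl(Z-j\Bigl(\frac{-m+i\sqrt D}{2l}\Bigr)\Bigr),
\]
where $(l,m,n)$ runs over the reduced primitive positive definite binary quadratic forms with $4ln-m^2=D$. These satisfy $|m|\le l\le n$, so that $D\ge 3ln\ge3l^2$. We quote two classical results.
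\begin{enumerate}
\item[\bf 3.] The polynomial $H_D$ has integer coefficients. Its roots are the $j$-invariants of the complex elliptic curves whose endomorphism ring is the order of discriminant $-D$ \cite[\S\S11, 13]{Cox}. In particular, distinct $H_D$ have no common root.
\item[\bf 4.] (Deuring) An elliptic curve over $\overline{\F}_p$, together with an endomorphism not in $\Z$, is isomorphic to the reduction, at a place above $p$, of an elliptic curve over a number field together with an endomorphism \cite[Ch.~13, Theorem 14]{Lang}.
\end{enumerate}
Write $j(E)=u/v$ in lowest terms, and put $R_D=v^{\deg H_D}H_D(u/v)\in\Z$.

\begin{lemma}\label{L:height}
For $T\ge2$, the number of primes that divide some nonzero $R_D$ with $D\le T$ is $O_E(T^{3/2}\log T)$.
\end{lemma}

\begin{proof}
The Fourier expansion of $j$ gives $j(\tau)\ll e^{2\pi\operatorname{Im}\tau}$ for $\operatorname{Im}\tau\ge\sqrt3/2$. A form $(l,m,n)$ with $D\le T$ has $l\le\sqrt T$, so it contributes to $R_D$ a factor of size
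\[
|u-vj(\tau)|\le\exp(\kappa\sqrt T/l),
\]
where $\kappa>0$ depends only on $E$. For each $l$ there are at most $3l$ choices of $m$ and at most $T/(3l)$ choices of $n$. Hence the product of the nonzero $|R_D|$ with $D\le T$ is a positive integer $R$ with
\[
\log R\le\sum_{l\le\sqrt T}T\cdot\frac{\kappa\sqrt T}{l}\ll_E T^{3/2}\log T.
\]
It has at most $\log R/\log2$ prime factors.
\end{proof}

\begin{lemma}\label{L:tail}
For every $E/\Q$, $x\ge2$ and $1\le y\le\sqrt x$,
\[
\#\{p\le x:p\nmid 2N_E,\ d_p\ge y\}\ll_E\frac{x^{3/2}\log x}{y^3}+\frac xy.
\]
\end{lemma}

\begin{proof}
Let $p$ be one of these primes, let $d=d_p$, and let $\pi$ be the Frobenius endomorphism of $\E$. By Fact 1, $p\nmid d$ and $\pi-1$ kills $\E[d]$. Therefore
\[
\pi=1+d\psi
\]
for some $\psi\in\End(\E)$ \cite[III.4.11]{Sil}. Since $\deg\pi=p$ is not a square, $\psi\notin\Z$. If $t\in\Z$ is the trace of $\psi$, then taking degrees gives $p=1+dt+d^2\deg\psi$.

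Lift $(\E,\psi)$ to a pair $(E',\psi')$ by Fact 4. Reduction of endomorphisms is an injective ring homomorphism, so $\psi'$ is a root of $Z^2-tZ+\deg\psi$ and is not in $\Z$. Thus $\End(E')$ is an imaginary quadratic order, say of discriminant $-D$. If $k$ is the index of $\Z[\psi']$ in it, then $4\deg\psi-t^2=k^2D$, and so
\begin{equation}\label{norm}
4p=(2+dt)^2+Dk^2d^2.
\end{equation}
In particular, $D\le4x/y^2$. Now $H_D(j(E'))=0$, and $j(E')$ reduces to $j(\E)=u/v \bmod p$, where $p\nmid v$ by good reduction. Hence $p\mid R_D$.

By Lemma \ref{L:height} with $T=4x/y^2$, the primes $p$ for which $R_D\ne0$ number $O_E(x^{3/2}y^{-3}\log x)$.

By Fact 3, $R_D=0$ for at most one $D$, and only if $E$ has CM. For that $D$, equation \eqref{norm} determines $p$ from $(d,t,k)$. It also forces $d\le2\sqrt x$ and leaves $O(\sqrt x/d)$ choices for each of $t$ and $k$. So the remaining primes number $\ll\sum_{d\ge y}x/d^2\ll x/y$.
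\end{proof}

\subsection{Proofs of Theorems \ref{T:cubic} and \ref{T:quad}}
In both theorems $\Kab/\Q$ is cyclic, of degree $3$ or $2$. Let $\chi$ be a primitive Dirichlet character of that order attached to $\Kab$. It has conductor $\ff_2$, and for $b$ coprime to $\ff_2$ we have $\chi(b)=1$ exactly when $\zeta_{\ff_2}\mapsto\zeta_{\ff_2}^b$ is trivial on $\Kab$. Let $F$ be the least common multiple of $f$ and $\ff_2$.

\begin{lemma}\label{L:class}
Under the hypotheses of either theorem, there is an admissible class $c\bmod F$ with $c\equiv a\bmod f$ and $\chi(c)\ne1$.
\end{lemma}

\begin{proof}
If $\ff_2\mid f$, take $c=a$. Suppose that $\ff_2\nmid f$, so that $F>f$. Choose $b\equiv a\bmod f$ with $b\equiv-1$ modulo every prime that divides $F$ but not $f$. Then $b\bmod F$ is admissible, so we may assume that $\chi(b)=1$.

Let $q$ be any prime factor of $F/f$, and put
\[
U=\{h\in(\Z/F\Z)^\times:h\equiv1\bmod F/q\}.
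\]
Since $f\mid F/q$, we have $\ff_2\nmid F/q$, so $\chi$ is nontrivial on $U$. It suffices to find $h\in U$ with $\chi(h)\ne1$ and $bh$ admissible, for then $c=bh$ works.

If $q=2$ or $q^2\mid F$, then every odd prime factor of $F$ divides $F/q$, and all the classes $bh$ are admissible. Otherwise $|U|=q-1$, and all but one of them are admissible. This is enough when $q\ge5$, because $\chi(h)\ne1$ for at least $|U|/2\ge2$ elements $h$.

There remains the case where $3$ is the only prime factor of $F/f$ and $9\nmid F$. Then $F=3f$, $3\nmid f$ and $\ff_2=3(f,\ff_2)$. As $|U|=2$, the character $\chi$ is not cubic, so $\chi=\chi_{-3}\chi_{-\fd_2/3}$. The conductor of the second factor divides $f$, and $b\equiv-1\bmod3$. Hence $1=\chi(b)=-\chi_{-\fd_2/3}(a)$. This is the excluded case \eqref{exception}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:cubic} and \ref{T:quad}]
Take $c$ from Lemma \ref{L:class}, and apply Lemma \ref{L:sieve} with $C\ff_2$ in place of $C$. Since $\varphi(F)\le\ff_2\varphi(f)$, we obtain $\gg_E x/(\varphi(f)(\log x)^2)$ primes $p\le x$, $p\nmid2N_E$, such that $p\equiv a\bmod f$, $\chi(p)=\chi(c)\ne1$, and $p-1$ has no odd prime factor below $x^{1/5}$.

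Such a prime does not split completely in $\Kab$, so $d_p$ is odd by Fact 2. Since $d_p\mid p-1$, either $d_p=1$ or $d_p\ge x^{1/5}$. By Lemma \ref{L:tail}, the latter holds for only $O_E(x^{9/10}\log x)$ primes. This is negligible when $f\le C(\log x)^A$, and \eqref{main} follows.
\end{proof}

\section{Proof of Theorem \ref{T:GRH}}

Put $y=x^{1/4}$, and let $\pi_d$ count the primes $p\le x$ with $p\nmid2N_E$, $p\equiv a\bmod f$ and $d\mid d_p$. The sum $\sum_{d\mid d_p,\,d\le y}\mu(d)$ is the indicator of $d_p=1$ when $d_p\le y$, and it is always $O_\varepsilon(x^{\varepsilon/2})$ by the divisor bound. So Lemma \ref{L:tail} gives
\[
\pi_E(x;f,a)=\sum_{d\le y}\mu(d)\pi_d+O_{E,\varepsilon}(x^{3/4+\varepsilon}).
\]

Let $L/\Q$ be Galois of degree $n$ and unramified outside the prime factors of $M$. Under GRH for $L$, a given central element is the Frobenius of $\li(x)/n+O(x^{1/2}\log(nMx))$ primes $p\le x$ \cite[Th\'eor\`eme 4 and Proposition 6]{Serre81}. Take $L=K_d\Q(\zeta_f)$, for which $n\le d^4f$ and $M=dfN_E$. An automorphism of $L$ that is trivial on $K_d$ and extends $\sigma_a$ exists exactly when $\gamma_{a,f}(K_d)=1$, and it is then unique and central. Thus, by Fact 2,
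\[
\pi_d=\frac{\gamma_{a,f}(K_d)}{[K_d\Q(\zeta_f):\Q]}\li(x)+O_E(x^{1/2}\log x)
\]
for square-free $d\le y$. These errors add up to $O_E(x^{3/4}\log x)$. Finally, by the open image theorem \cite{Serre72}, the Galois group of $K_d$ has bounded index in $\operatorname{GL}_2(\Z/d\Z)$, so $[K_d:\Q]\gg_E d^3$. Completing the sum over $d$ therefore costs $O_E(x/y^2)$. \qed

\end{document}
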